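# Sharing the cost of a club good without equal treatment: The optimal worst-case welfare loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, the smallest worst-case welfare loss of a deterministic, strategy-proof, individually rational and budget-balanced mechanism for an excludable public good. With $N$ buyers and unit cost, it is $\ln N-\ln\ln\ln N+O(1)$. The Shapley mechanism, which is optimal under equal treatment, is therefore not optimal in general, and its excess loss is unbounded. Permitting budget surpluses or subsidies lowers the optimal loss by at most a constant.

JEL classification: D82, H41.

## 1 Introduction

A podcast, a database or a piece of software is costly to produce once and free to share afterwards. If its users must finance it themselves, the standard solution is the Shapley mechanism: serve the largest group whose members all accept an equal share of the cost. This rule is strategy-proof and balances the budget, but it can waste a great deal of surplus. If the cost is one and the values lie just below $1,1/2,\dots,1/N$, nothing is produced. The loss then approaches $H_N-1$, where $H_N\approx\ln N$ is the harmonic number.

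Can another mechanism do better? The answer is known to be negative for deterministic, budget-balanced mechanisms that treat equal reports equally. Without that restriction, the known lower bounds match the Shapley mechanism only up to a constant factor. In this paper, we close the gap up to an additive constant. The optimal loss is
$$\ln N-\ln\ln\ln N+O(1).$$
The Shapley mechanism thus has the right leading term, but it is not optimal. Our mechanism is deterministic, balances the budget exactly at every profile, and never pays a buyer.

Our starting point is the analysis of club goods by Meisner and Pillath (2024), which builds on Cornelli (1996). They compare the consumers' virtual values with the fixed cost to decide on production. They also stress a *cost externality*: a high type pays more than others for the same good because it might otherwise not be produced. We apply both ideas to welfare rather than profit. The first gives the lower bound. The second tells us how to attain it: withholding production when no buyer has a high value lets us charge high types a premium, and this premium finances a price below the equal share for almost everybody else.

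**Literature:** Equal cost sharing for excludable public goods is studied by Moulin (1994) and Deb and Razzolini (1999). Moulin and Shenker (2001) show that it minimizes the worst-case loss among budget-balanced, group strategy-proof mechanisms. Closest to us are Dobzinski, Mehta, Roughgarden and Sundararajan (2018), who ask whether it stays optimal under ordinary strategy-proofness. They prove that it does for deterministic, budget-balanced mechanisms with equal treatment. Without equal treatment, they prove a lower bound of $\Omega(\log N)$, which also covers randomized mechanisms. Fu, Lucier, Sivan and Syrgkanis (2013) extend that bound to Bayesian incentives. Both papers use equal-revenue priors, as we do.

Massó, Nicolò, Sen, Sharma and Ülkü (2015) show that perturbations of equal cost sharing strictly reduce the worst-case loss when only deficits are ruled out. Our result also determines the optimal loss under that weaker budget constraint, up to a constant.

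We borrow two further ideas. Log-uniform random prices are familiar from robust pricing (Bergemann and Schlag, 2008). Replacing coin flips by functions of the other buyers' reports is due to Aggarwal et al. (2005), and Ben-Zwi, Newman and Wolfovitz (2015) do so with the Lovász local lemma. These derandomizations preserve revenue only approximately, whereas we must collect the cost exactly.

## 2 Model

**Players and outcomes:** A non-rival and excludable good can be produced at cost one. Each of $N$ buyers privately knows his type $\theta_i\ge0$. An outcome specifies whether buyer $i$ consumes, $q_i\in\{0,1\}$, and his payment $m_i$. His utility is $q_i\theta_i-m_i$. The good is produced if the consumer set $J=\{i:q_i=1\}$ is nonempty.

**Mechanisms:** A deterministic direct mechanism $\langle q,m\rangle$ is *admissible* if, for all $i$, $\boldsymbol\theta$ and $\hat\theta_i$,
$$q_i(\boldsymbol\theta)\theta_i-m_i(\boldsymbol\theta)\ge q_i(\hat\theta_i,\boldsymbol\theta_{-i})\theta_i-m_i(\hat\theta_i,\boldsymbol\theta_{-i}),\tag{IC}$$
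$$q_i(\boldsymbol\theta)\theta_i-m_i(\boldsymbol\theta)\ge0,\tag{IR}$$
$$m_i(\boldsymbol\theta)\ge0\quad\text{and}\quad\sum_j m_j(\boldsymbol\theta)=\mathbf 1_{J\ne\emptyset}.\tag{BB}$$

**Welfare loss:** The loss at a profile is first-best surplus minus realized surplus,
$$\Big(\sum_i\theta_i-1\Big)^+-\Big(\sum_{i\in J}\theta_i-\mathbf 1_{J\neq\emptyset}\Big).$$
In an admissible mechanism, it is at most the sum of the excluded types. Let $\mathcal L_N$ be the infimum, over admissible mechanisms, of the supremum of the loss over profiles.

## 3 Analysis

**Road map:** We first bound the loss from below in a relaxed problem, where all constraints hold only in expectation. We then construct an admissible mechanism that meets this bound up to a constant. All proofs are in the appendix.

### 3.1 The relaxed problem

Let $N\ge16$, $\beta=1-1/\ln N$ and $\tau=\lfloor N/\ln\ln N\rfloor$. Draw the types independently from $\{t\beta/N:t=1,\dots,\tau\}$, with
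$$\Pr(\theta_i\ge t\beta/N)=1/t.$$
The relaxed problem keeps the allocation deterministic. It requires only Bayesian incentive compatibility, interim individual rationality and no expected deficit.

Under this prior, only the highest type has a nonzero virtual value, and the virtual values sum to $\beta<1$ in expectation. Production must therefore fail with probability at least $1/\ln N$. Profiles with a small total value are too rare to account for all these failures.

**Proposition 1.** *Every mechanism that is feasible in the relaxed problem loses at least $\ln N-\ln\ln\ln N-4$ at some profile.*

### 3.2 The full constrained problem

From now on $N$ is large, and all asymptotic estimates are uniform over profiles. We use a small absolute constant $\gamma>0$, fixed in the proof of Lemma 4, and the derived constants
$$\sigma=\frac{\gamma}{1000},\quad \alpha=\frac\sigma4,\quad M=\Big\lceil\frac4\sigma\Big\rceil,\quad b=2M,\quad r=\frac1{3M^2},\quad C=\frac{20}\alpha .$$

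**1. Good provision:** We run an ascending clock whose price lies slightly below the equal share. Let $n_*=\lceil\exp\sqrt{\ln N}\,\rceil$. With $n$ active buyers, the *floor* is
$$p_n=\frac1{n+D_n},\qquad D_n=\begin{cases}2\lceil n/\ln n\rceil&\text{if }n\ge n_*,\\0&\text{otherwise.}\end{cases}$$

Suppose that $n\ge n_*$ active buyers all accept the floor. The $k=b\lfloor n/b\rfloor$ of them with the smallest indices form the *core*. We measure the core's values and prices in units of $p_n$. If every other active buyer pays one unit, the core must raise $k+D$ units, where $D=D_n$. Both $k$ and $D$ are even.

Put $\ell=\ln k$ and $K=(r/16)\ln\ell$, so that $k/\ell\le D\le3k/\ell$. Let $P_1,P_2,P_3$ be $k\ell^{-16}$, $k\ell^{-12}$ and $k/K$, rounded up to even integers. Fix a grid $\mathcal P$ of $O(\ell^2)$ even integers in $[2,P_3]$ that contains $2,P_1,P_3$ and satisfies $p\le(1+1/\ell)p^-+2$. Here $p^-$ is the predecessor of $p$ in the grid, and $2^-=0$.

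Give $p\in\mathcal P$ the weight $(p-p^-)/p$. Let $\Lambda_1$ and $\Lambda_2$ be the total weights of the prices $p\le P_1$ and $p>P_1$, and let $T=\Lambda_1+\Lambda_2+C+2$. Comparison with $\int dp/p$ gives
$$\Lambda_1=(1-o(1))\ell,\qquad\Lambda_2=\Theta(\ln\ell),\qquad T\le\ln k-\ln\ln\ln k+O(1).\tag{1}$$

A core buyer is *low* if his value is below two units, and his *class* is then $z_i=0$. Otherwise he is *high*, and $z_i$ is the largest grid price not above his value. He is *top* if $z_i=P_3$. At a *state* $z=(z_i)_i$, let $u$ count the high buyers and $j$ the top buyers, and put
$$s_1=\frac1k\sum_i\min\{z_i,P_1\},\qquad s_2=\frac1k\sum_i(z_i-P_1)^+,\qquad s=s_1+s_2.$$
We define two sets of states, both closed under raising classes:
$$G=\{j\ge1\}\cup\{s\ge T+1\}\cup\{u\ge0.65k\},\qquad F=G\cap\{u\ge k/M\}.$$

The procedure starts with all buyers active.

- **Step 1.** While some active buyer's type is below the current floor, remove him.
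- **Step 2.** If $n<n_*$ buyers remain, stop. If $n>0$, produce and charge each of them $1/n$.
- **Step 3.** Otherwise, form the core and its state $z$.
  - (a) If $z\in F$, stop and produce. Active buyers outside the core pay the floor, and core buyers receive the offers constructed below.
  - (b) If $u<k/M$, remove the low core buyers and return to Step 1.
  - (c) In the remaining case, remove all core buyers and return to Step 1.

The production decision does not depend on the offers.

**Lemma 1.** *There is a number $W\le\ln N-\ln\ln\ln N+O(1)$ with the following properties.*

*(i) The removed types sum to at most $W$, and to at most $W-T-6$ if the procedure stops in Step 3(a).*

*(ii) The good is produced if all types sum to more than $W$, or if 400 buyers have types of at least $1/400$.*

**2. Pairing the buyers:** Offers are made to pairs. Split the core into blocks of $b$ buyers. A *pairing* specifies a perfect matching of each block as a function of the set of high buyers outside that block. Hence nobody can affect who his partner is.

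If $i$ and $i'$ are partners at $z$, their *cell* consists of this pair and all states that agree with $z$ outside the pair. Its *base* is the state in which both are low. Every state lies in $k/2$ cells, and the cell of buyer $i$ is determined by $z_{-i}$. At a given state, a cell is *low*, *mixed* or *high* if zero, one or two of its members are high. Let $c_0$ and $c_2$ count the low and the high cells, so that $c_2-c_0=u-k/2$.

**Lemma 2.** *There is a pairing such that*

*(i) $c_0\ge k/100$ if $u\le0.8k$, and $c_2\ge k/(5M^2)$ if $u\ge k/M$;*

*(ii) $c_0$ varies by at most $3k^{2/3}$ across the states of a cell;*

*(iii) if two distinct cells at a state are not low, no cell contains both of their bases.*

**3. Covering the cost:** An *offer* is a price that does not depend on the buyer's own value. It is accepted if that value is at least the price. We define an offer for each buyer who sees at least $k/M-1$ other high buyers, which includes everybody when $z\in F$. A *floor cell* has its base in $F$ and always offers one unit to both members.

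The floor alone misses the cost by a fraction of order $1/\ell$. The cost externality closes this gap. To see how, suppose that a buyer who sees $j$ top buyers is asked for $P_3$ with probability $a_j$. With $j$ top buyers, this forgoes about a fraction $a_j$ of the cost and collects about $a_{j-1}j/K$. At $j=0$ the forgone revenue does not matter if the good is not produced. For all $j\ge1$, we can keep the difference above $\exp(-O(K))$, which suffices when $K$ is a small multiple of $\ln\ell$.

Non-production can thus be confined to core types below about $1/K$. This cuts $\ln K\approx\ln\ln\ln k$ off the harmonic sum. Appendix B turns the idea into deterministic offers.

**Lemma 3.** *There are offers, depending only on the other buyers' classes, that are never accepted outside $F$ and lie in $\mathcal P$ except in floor cells. At every $z\in F$, they satisfy the following.*

*(i) Revenue lies between $k+D$ and $k+D+\sigma k$, and it equals $k+D$ if $u>0.7k$.*

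*(ii) At most $\sigma k$ low cells are not floor cells.*

*(iii) The values of the core buyers who are low or reject sum to at most $k(T+6)$.*

**4. Removing the surplus:** Floor cells pay two units and grid prices are even, so the surplus is even. Consider replacing the offers of a floor cell as follows. The first member is asked for two units. The second is asked for two units if the first is low, and for nothing otherwise. The cell now pays zero at its base and still pays two at all its other states. We have lowered revenue at exactly one state.

A price of zero is possible only if the good is produced whatever that buyer reports. Where this is not guaranteed, we ask for a large price instead and remove the resulting surplus at later states. Let $B$ be $(n+D)/400$, rounded up to an even integer.

**Lemma 4.** *The offers in floor cells can be changed so that the core pays exactly $k+D$ whenever $z\in F$. Each new offer is $0$, $2$ or $B$ and depends only on the other buyers' types. Moreover,*

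*(i) a buyer is offered $0$ only if the other buyers alone satisfy a condition of Lemma 1(ii);*

*(ii) if a high buyer rejects a new offer, the types of all removed and all rejecting buyers sum to at most $W+3$.*

Each buyer now faces a single price, determined by the others' reports, for the procedure as a whole. We serve him if he accepts it. In particular, a removed buyer is served if his price is zero.

**Proposition 2.** *For large $N$, there is an admissible mechanism whose loss never exceeds $W+3$.*

Combining the two propositions gives the main result.

**Proposition 3.** *$\mathcal L_N=\ln N-\ln\ln\ln N+O(1)$. The same formula holds if* (BB) *is weakened to $\sum_im_i\ge\mathbf 1_{J\ne\emptyset}$, with or without subsidies.*

**Discussion of equal treatment:** By Dobzinski et al. (2018), an admissible mechanism that gives equal outcomes to equal reports has a worst-case loss of at least $H_N-1$. Imposing equal treatment therefore raises the optimal loss by $\ln\ln\ln N+O(1)$. In our mechanism, two buyers with the same report can face different prices because they belong to different cells.

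**Discussion of social cost:** Roughgarden and Sundararajan (2009) measure performance by the production cost plus the excluded types, relative to the minimum of this sum. For an admissible mechanism, that ratio is one plus the loss. Hence the best deterministic approximation ratio is also $\ln N-\ln\ln\ln N+O(1)$.

## 4 Conclusion

Equal cost sharing does not minimize the worst-case welfare loss among deterministic, strategy-proof and budget-balanced mechanisms. The best such mechanism saves $\ln\ln\ln N+O(1)$ by using the cost externality to charge high types more.

The result is asymptotic. Our constants are very large, the offers come from an existence argument, and we do not identify the smallest $N$ at which equal sharing can be beaten. For applications, the lower bound may be the more useful half: it shows how little a deterministic mechanism can gain by giving up equal treatment.

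## Appendix

### A. Proofs

We use the Lovász local lemma (Alon and Spencer, 2016, Lemma 5.1.1) in the following form. Consider finitely many events determined by independent variables, and call two events neighbors if they share a variable. All events can be avoided if there are $x_E\in(0,1)$ with $\Pr(E)\le x_E\prod_{E'}(1-x_{E'})$, where $E'$ ranges over the neighbors of $E$.

**Lemma 5.** *Let $k$ be large. Suppose that every event depends on at most $k^2$ variables and is of one of two kinds.*

- *A local event has probability at most $\delta$ and depends on at most $\Delta$ variables. Each variable occurs in at most $\Delta$ local events, and $\Delta^2\delta\le1/16$.*
- *A global event has probability at most $\exp(-\ell^2-4\Delta\delta v)$, where $v$ counts its variables that also occur in a local event. Each variable occurs in at most $k^2$ global events.*

*Then all events can be avoided.*

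**Proof.** Take $x_E=2\delta$ for local events and $x_E=\exp(-\ell^2/2)$ for global ones. An event has at most $k^4=\exp(4\ell)$ global neighbors, which contribute a factor $1-o(1)$. Its local neighbors contribute at least $(1-2\delta)^{\Delta v}\ge\exp(-4\Delta\delta v)$. For a local event, this is at least $\exp(-1/4)$. The required inequality follows for both kinds. ∎

**Proof of Proposition 1.** Write $x=\beta/N$. Let $Q(t)$ and $U(t)$ be a buyer's interim consumption probability and utility at type $tx$. The constraints give $U(1)\ge0$ and $U(t+1)\ge U(t)+xQ(t)$. His expected payment is therefore at most
$$x\sum_{t=1}^{\tau}Q(t)\big(t\Pr(\theta_i=tx)-\Pr(\theta_i>tx)\big)=xQ(\tau)\le x.$$
Expected revenue is at most $\beta$, so production fails with probability at least $1/\ln N$.

For independent nonnegative variables, the sum falls at least $d$ below its mean with probability at most $\exp(-d^2/(2\sum_i\mathbb E\theta_i^2))$ (Maurer, 2003). Here the mean is $\beta H_\tau$, and $\sum_i\mathbb E\theta_i^2\le2N\tau x^2\le2\beta^2/\ln\ln N$. Hence
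$$\Pr\Big(\sum_i\theta_i\le\beta H_\tau-2\Big)\le(\ln N)^{-1/\beta^2}<\frac1{\ln N}.$$
Some profile without production thus loses more than $\beta H_\tau-3$. Finally, $\beta H_\tau\ge\beta\ln(\tau+1)\ge\ln N-\ln\ln\ln N-1$. ∎

**Proof of Lemma 1.** Let $\Phi(n)=\sum_{t\le n}p_t$. Until Step 3(c) occurs, the removed types sum to at most $\Phi(N)-\Phi(n)\le\ln(N/n)$ whenever $n$ buyers are active. Step 1 clearly preserves this bound. Step 3(b) removes types of total at most 2 and leaves at most $2n/M$ buyers. Since $p_t\ge1/(2t)$, it lowers $\Phi$ by at least $\frac12\ln(M/3)\ge2$.

A core buyer who is not top has a value below $(1+1/\ell)z_i+2$. In Step 3(c), nobody is top and $s<T+1$. Since $kp_n\le1$, the core types sum to at most $T+6$. Fewer than $b$ buyers remain, so later removals add at most $H_b$. Part (i) therefore holds with
$$W=\max\Big\{\Phi(N),\ \max_{n_*\le n\le N}\big(\ln(N/n)+T+6+H_b\big)\Big\},$$
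where $T$ is evaluated at $n$.

For $t\ge n_*$ we have $1/t-p_t\ge1/(t\ln t)$, so $\Phi(N)\le\ln N-\frac12\ln\ln N+O(1)$. Also, $\ln\ln\ln k\ge\ln\ln\ln N-O(1)$ for $n\ge n_*$. Now (1) gives the bound on $W$.

The first condition in (ii) suffices by (i). For the second, fix 400 such buyers. While they are all active, the floor is at most $1/400$, so Step 1 removes none of them. Any of them who is in the core is top. He survives Step 3(b) and rules out Step 3(c). Thus none of them is ever removed. ∎

**Proof of Lemma 2.** Draw a uniform perfect matching independently for each block and each set of high buyers outside it. A block with $x$ low buyers has $x(x-1)/(2(b-1))$ low pairs in expectation, and likewise for high buyers. By convexity, $\mathbb Ec_0\ge0.019k$ if $u\le0.8k$, and $\mathbb Ec_2\ge k/(4M^2)$ if $u\ge k/M$. Changing one buyer's class changes $\mathbb Ec_0$ by at most one.

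Fix a set of high buyers. By Hoeffding's inequality, $c_0$ or $c_2$ deviates from its mean by more than $k^{2/3}$ with probability $\exp(-\Omega(k^{1/3}))$. Each matching occurs in $2^b$ such events. Lemma 5, without local events, gives (i) and (ii).

For (iii), the two bases differ exactly at the high members of the two cells. A cell containing both bases would have to pair one member of each, and it would then contain the given state. But those two buyers are not partners at that state. ∎

Lemma 3 is proved in Appendix B.

**Proof of Lemma 4.** Fix the types outside the core. In this proof, a *profile* records which core buyers are low and the exact values of the high ones. Cells and bases are defined as before. A core buyer is *big* if his value is at least $B$, which implies a type of at least $1/400$. Let $h$ be the number of big buyers, capped at 400, and put $\gamma_h=10^{6h}\gamma$.

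*Marks.* A *pattern* records only which buyers are high and which are big. Independently for each cell of patterns whose base has $h<400$, mark the cell with probability $\gamma_h$. A pattern is *loaded* if some marked cell has a big member there. We claim that the marks can be chosen so that, at every pattern,

- (M1) at most one marked cell has a big member;
- (M2) if $u\le0.8k$ and $h<400$, at least $\gamma_hk/200$ low cells are marked;
- (M3) at most $\gamma_hk/2000$ high cells have a loaded base.

At any pattern, at most 401 cells with a big member can be marked. Each cell contains nine patterns. Failures of (M1) are therefore local events with $\Delta=401$ and $\delta=(401\gamma_{399})^2=O(\gamma^2)$.

The count in (M2) has mean at least $\gamma_hk/100$. In (M3), each base is loaded with probability at most $401\cdot10^{-6}\gamma_h$, independently across cells by the argument for Lemma 2(iii). By Chernoff's bound, each of these two conditions fails with probability $\exp(-\Omega(\gamma k))$. Each involves $O(k)$ marks, and each mark occurs in $O(k)$ such events. Thus $4\Delta\delta v=O(\gamma^2k)$.

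All implied constants here are absolute. We fix $\gamma$ so small that Lemma 5 applies and $\gamma_{400}\le1$.

*Two operations.* A profile is *secure* if $h=400$, or if the types of all buyers other than the low core buyers sum to more than $W$. We can change a floor cell in two ways.

- To *raise* it, offer 2 to both members.
- To *waive* it, offer 2 to the member with the smaller index. If he is low, offer 2 to his partner. If he is high, offer the partner 0 when the base is secure and $B$ otherwise.

Either operation lowers revenue by 2 at the base and leaves it unchanged where the cell is mixed. Where the cell is high, raising adds 2. Waiving adds $B$ there if the offer $B$ is accepted, and nothing otherwise.

*Balancing.* Process the profiles with state in $F$ in increasing order of $u$. When we reach a profile, its mixed and high cells are settled, and its low cells are untouched. The current surplus has three parts:

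- the even surplus $S\le\sigma k$ from Lemma 3;
- $2I$, where $I$ counts the raised high cells;
- the accepted offers $B$.

Waive $S/2+I$ low floor cells, using marked ones if $h<400$. Offers $B$ then arise only in marked cells. By (M1), at most one of them is accepted, and only at a loaded pattern. If one is accepted, raise $B/2$ further low floor cells. The surplus is now zero, and later operations do not affect this profile.

We check that enough cells are available when $u\le0.8k$. Raised cells have loaded bases, so (M3) gives $S/2+I\le\gamma_hk/1000$. If $h<400$, then (M2) and Lemma 3(ii) supply at least $\gamma_hk/250$ marked low floor cells. In total we need at most $k/1000+k/700$ low floor cells, and at least $k/100-\sigma k$ exist.

No operation is needed when $u>0.8k$. Indeed, the following two statements hold by induction on $u$:

- if $S+I>0$, then $u\le0.7k+4h$;
- if an offer $B$ is accepted, then $u\le0.7k+4h-2$.

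For $S>0$, the first is Lemma 3(i). If $I>0$, an offer $B$ was accepted at a base with two fewer high buyers and no larger $h$. If an offer $B$ is accepted, its cell was waived at a base with two fewer high buyers and strictly smaller $h$. This completes the induction.

*Properties (i) and (ii).* Both members of a cell are low at its base, so security concerns only other buyers. This gives (i). A high buyer can reject only the new offer $B$. In that case the base is not secure, his partner accepts, and his own type is below one. The low core buyers' types sum to at most 2, and all remaining types sum to at most $W$. This gives (ii). ∎

**Proof of Proposition 2.** Fix $\boldsymbol\theta_{-i}$ and start Step 1 from an active set that contains $i$. We claim that there is a price $\pi_i$ such that the procedure charges him $\pi_i\mathbf 1_{\theta_i\ge\pi_i}$. This price is either at least the current floor or stems from an offer of zero. We use induction on the size of the active set.

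Because $p_n$ decreases in $n$, Step 1 ends at the largest subset whose members all accept its floor. Let $A$ be this subset when $\theta_i$ is very large, and let $p=p_{|A|}$. Step 1 ends at $A$ for every $\theta_i\ge p$, and it removes $i$ for every $\theta_i<p$. There are four cases.

- If $|A|<n_*$, take $\pi_i=p$.
- If $i$ is outside the core, he cannot affect its state. Take $\pi_i=p$ in Step 3(a), and use the induction hypothesis otherwise.
- If $i$ is in the core and sees fewer than $k/M-1$ other high buyers, Step 3(b) applies. He stays exactly when $\theta_i\ge2p$. The next active set is then independent of his type and has a floor of at least $2p$, so the induction hypothesis applies.
- Otherwise, let $\pi_i$ be $p$ times his offer. If he accepts it, the state is in $F$. If the state is not in $F$, he is removed.

This proves the claim. Define the mechanism by $q_i=\mathbf 1_{\theta_i\ge\pi_i}$ and $m_i=\pi_iq_i$. It satisfies (IC) and (IR), and it collects the same payments as the procedure.

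If the procedure produces, these payments sum to one, by Step 2 or Lemma 4. If it does not, nobody accepts a positive price, and nobody has price zero by Lemmas 4(i) and 1(ii). Thus (BB) holds.

Every excluded buyer was removed or rejected an offer. If a high buyer rejects a new offer, Lemma 4(ii) bounds the excluded types by $W+3$. Otherwise, Lemmas 1(i) and 3(iii) bound them by $W$. ∎

**Proof of Proposition 3.** Under each version of the budget constraint, a mechanism satisfying (IC) and (IR) is feasible in the relaxed problem. Proposition 1 gives the lower bound, and Proposition 2 gives the upper bound. ∎

### B. Offers: Details behind Lemma 3

We first draw the offers at random and then fix a realization that works at every state.

**Default prices:** A cell's default price is 1, unless the cell is *surcharged*, in which case it is 2. At a state, let $\nu$ be the number of surcharged high cells minus the number of surcharged low cells. A mixed cell pays two units either way, so default prices raise $k+2\nu$.

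**Lemma 6.** *The surcharges can be chosen so that, at every state, at most $200D$ low or high cells are surcharged, and*
$$\nu=\begin{cases}D/2&\text{if }u>0.7k,\\ D&\text{if }0.6k\le u\le0.7k,\\ O(1)&\text{if }u<0.6k.\end{cases}$$

**Proof.** Surcharges will depend only on which buyers are high. View a cell as an edge between a set of high buyers that includes its pair and the same set without the pair. Work down from sets of size $u=k$ to size $\lceil0.55k\rceil$, with target $\nu=0$ below $0.6k$. Surcharge no other edges.

When we reach a set, its low cells are already decided. The target then prescribes an integer number of surcharged high cells. Spread this number evenly as weights over its $c_2$ high cells. Let $\phi_u$ be the largest weight at size $u$, with $\phi_u=0$ for $u>k$.

If $\phi_u\le1$, integrality of bipartite flows lets us round the weights to zero or one. The rounding preserves the sum at each set of size $u$ and raises the sum at each set of size $u-2$ by less than one. Since $c_2\ge0.05k$ and $c_0/c_2\le0.9$,
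$$\phi_u\le0.9\,\phi_{u+2}+20(\nu+1)/k.$$
Thus $\phi_u\le200(D+1)/k<1$ throughout, which also gives the bound $200D$. Below $0.6k$, the recursion reduces $\phi_u$ geometrically, to $O(1/k)$ at the last two sizes. Hence $\nu=O(1)$ at all smaller sizes as well. ∎

**Nominal prices:** Let $\mu_1$ and $\mu_2$ be the distributions proportional to the grid weights on $p\le P_1$ and $p>P_1$. A buyer of class $z_i$ pays on average $\min\{z_i,P_1\}/\Lambda_1$ under $\mu_1$ and $(z_i-P_1)^+/\Lambda_2$ under $\mu_2$. Define the nonincreasing sequence
$$a_j=\ell^{-1/8}\prod_{t=1}^j\min\Big\{1,\frac{rt}{2K}\Big\}.$$
Since $t!/x^t\ge\exp(-x)$ for all $t$ and $x>0$,
$$a_j\ge\ell^{-1/8}\exp(-2K/r)=\ell^{-1/4},\qquad\text{and}\qquad r\,a_{j-1}\,j/K\ge2a_j\ \text{ for }j\ge1.\tag{2}$$

Write $[x]=\min\{1,\max\{0,x\}\}$, and define these functions of the state:
$$\chi=[13-20u/k],\qquad\omega=[T+1-s],\qquad\lambda=[s_1-\Lambda_1+\sqrt\ell+1]\,[\sqrt\ell+1-s_2],$$
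$$f=\frac{\alpha\chi\,[s_1-\Lambda_1]\,\Lambda_1}{\max\{s_1,\Lambda_1\}},\qquad\kappa=\frac{\chi\,[\Lambda_1+C+1-s_1]}{1+s_2},\qquad g=\kappa\Big(\frac{s_2}{\sqrt\ell\,\Lambda_2}+\frac{\omega\,a_{j-1}\,j}K\Big).$$
The last term is zero when $j=0$. Note that $\chi=1$ for $u\le0.6k$ and $\chi=0$ for $u\ge0.65k$. Both $\kappa$ and $\omega$ are nonincreasing in the state. Since $j/K\le2s_2$, we have $g=O(\ell^{-1/8})$.

Each cell draws a *nominal price* $t$ from the following table, with all functions evaluated at its base.

| Line | Probability | Nominal price |
|---|---|---|
| 1 | $f$ | a draw from $\mu_1$ |
| 2 | $\kappa/\sqrt\ell$ | a draw from $\mu_2$ |
| 3 | $\kappa\omega a_j$ | $P_3$ |
| 4 | $\rho$, defined below | a draw from $\mu_1$ with probability $\lambda$, otherwise 2 |
| 5 | the remainder | the default price |

Each cell has its own independent variable. It consists of a uniform label in $[0,1]$, which selects the line through consecutive intervals in the listed order, and all auxiliary draws for that cell.

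**Offers:** Consider member $i$ of a cell with base $y$.

- If $y\in F$, offer $t$.
- If $y\in G\setminus F$, offer $\max\{t,2\}$.
- If $y\notin G$, let $d$ be the least positive class with $(d,z_{-i})\in F$. It exists because $P_3$ qualifies. Put $t'=2$ if $t=1$ and the partner is low, and $t'=t$ otherwise.
  - If $t'\ge d$, offer $t'$.
  - If $t'\le P_1$ and $d>P_2$, make the *fallback offer* $P_3$.
  - Otherwise, offer $d$ with probability $t'/d$, and make the fallback offer with the remaining probability.

These offers are never accepted outside $F$, and they lie in $\mathcal P$ except in floor cells. Call a buyer *heavy* if $z_i>P_2$. At $z\in F$, a cell's expected payment given $t$ equals what its members would pay at price $t$, with three exceptions.

- (X1) High cells with base in $G\setminus F$ and $t=1$ pay two units more. This requires $u\le k/M+1$, so it adds at most $k/M+1$.
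- (X2) Fallback offers may be accepted. The base then has no top buyer, so all top buyers belong to this one cell. This adds at most $2P_3=o(k)$.
- (X3) A buyer with $d>P_2$ may fail to pay $t'\le P_1$. He is heavy, and $s(z)<T+2$ because $(2,z_{-i})\notin G$. The total shortfall is at most $P_1k(T+2)/P_2=O(k\ell^{-3})$.

**Reserves:** Lines 2 and 3 produce rare, large payments. Line 4 spends them where they occur by quoting higher prices to low cells. Those prices then raise revenue at many neighboring states.

For $z\in F$, let $L(z)$ be the non-fallback payments of the cells on lines 2 and 3. Let $X(z)$ be $L(z)$ plus the classes of the heavy buyers in those cells. Neither depends on $\rho$. Both depend only on cells that have $\kappa>0$ at their base and a member of class above $P_1$. If such a cell exists, then $s_1(z)\le2\ell$, so there are at most $2\ell^{17}$ of them.

Monotonicity of $\kappa$, $\omega$ and $a_j$ gives $\mathbb EL(z)\ge kg(z)$. Each cell at $z$ draws line 2 or 3 with probability $O(\ell^{-1/8})/(1+s_2(z))$, and the heavy classes sum to at most $2ks_2(z)$. Hence $\mathbb EX(z)=O(k\ell^{-1/8})$.

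Put $\varepsilon=K^{-1/2}$. Since $X(z)$ is a sum of independent terms in $[0,4P_3]$, Chernoff's bound gives
$$\Pr(X(z)>\varepsilon k)\le\Big(\frac{3\,\mathbb EX(z)}{\varepsilon k}\Big)^{\varepsilon k/(4P_3)}\le\ell^{-\sqrt K/50}=:\delta.\tag{3}$$
This is smaller than any fixed power of $1/\ell$. As $L(z)\le k\ell^{18}$, we obtain $\mathbb E\min\{L(z),\varepsilon k\}\ge kg(z)-k\ell^{-3}$.

We can therefore choose a constant $\xi(z)\in[0,1]$, equal to zero if $g(z)=0$, such that the *reserve* $R(z)=\xi(z)\min\{L(z),\varepsilon k\}$ satisfies
$$|\mathbb ER(z)-kg(z)|\le k\ell^{-3}.\tag{4}$$
For $z\notin F$, put $R(z)=kg(z)$. Finally, let $\rho=R/(2c_0)$ where $g>0$, and $\rho=0$ elsewhere. Lemma 2 gives $\rho\le50\varepsilon$. Lines 1–4 thus have total probability at most $\alpha+o(1)$, and the table is well defined.

**Fixing the draws:** Let $z\in F$, and let $e$ be a cell at $z$ that is not low, with base $y_e$. Let $Y_e$ be its non-fallback payment if it draws line 1, 4 or 5, and zero otherwise. If $s(z)>T+2$, let $Z_e$ be the sum of the classes of its rejecting members who are not heavy. Otherwise, put $Z_e=0$.

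These quantities depend on the variable of $e$ and, through $R(y_e)$, on at most $2\ell^{17}$ other cells at $y_e$. By Lemma 2(iii), they are independent across $e$.

Let $x_e=\sum_{i\in e}\min\{z_i,P_1\}$, so that $\sum_ex_e=ks_1(z)$. For every cell at $z$,
$$|f(y_e)-f(z)|=O(\ell^{-16})\,\Lambda_1/\max\{s_1(z),\Lambda_1\}.\tag{5}$$
Thus $\sum_ef(y_e)x_e\le(\alpha+o(1))k\Lambda_1$. Lines 2–4 occur only if $s_1(z)\le2\ell$. It follows that
$$\sum_e\mathbb EY_e=O(k),\qquad\sum_e\mathbb EZ_e\le(\alpha+o(1))k\ell.\tag{6}$$
For the second bound, all bases lie in $G$ when $s(z)>T+2$, so high buyers reject only on lines 1–4. Line 1 contributes at most $\sum_ef(y_e)x_e$. Lines 2 and 3 contribute $O(\ell^{-1/8})ks/(1+s_2)$, and line 4 contributes at most $50\varepsilon ks_1$. The last two amounts are $o(k\ell)$.

We require the following at every $z\in F$.

- (E1) $X(z)\le\varepsilon k$.
- (E2) For each $p\in\mathcal P$, the sums of $Y_e$ and of $Z_e$ over the cells whose larger class is $p$ are within $k\ell^{-4}$ of their means.
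- (E3) For all $x\in[0,1]$, the number of unsurcharged low cells with a label below $x$ is within $k\ell^{-4}$ of its mean.

Failures of (E1) are local events, with $\delta$ as in (3) and $\Delta=\ell^{18}$, since a cell contains $O(\ell^4)$ states. We treat the other failures as global. Each of them has at most $k^2$ variables, and each variable occurs in $k\ell^{O(1)}\le k^2$ of them.

In (E2), the summands lie in $[0,2\bar p]$, where $\bar p=\min\{p,P_2\}$. By (6), each sum has variance $O(\bar pk\ell)$. Bernstein's inequality bounds the failure probability by $\exp(-\Omega(\ell^{-9}k/\bar p))$, and $\ell^{-9}k/\bar p=\Omega(\ell^3)$.

If $s_1(z)>2\ell$, no variable of this event occurs in a local event. Otherwise, at most $2\ell k/\min\{p,P_1\}$ cells enter the sum, so $v=O(\ell^{22}k/\bar p)$. By (3), $\Delta\delta v=o(\ell^{-9}k/\bar p)$, as Lemma 5 requires.

By the Dvoretzky–Kiefer–Wolfowitz inequality, (E3) fails with probability at most $2\exp(-k\ell^{-8})$, and here $v\le k$. Lemma 5 therefore applies. We fix a realization satisfying (E1)–(E3) everywhere. The offers are now deterministic, and (E3) and Lemma 6 give Lemma 3(ii).

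**Revenue:** If $u>0.7k$, every base lies in $F$ and has $\chi=0$. All cells use default prices, so revenue is $k+2\nu=k+D$.

Now let $z\in F$ have $u\le0.7k$, and evaluate all functions at $z$ unless indicated otherwise. We compare each cell's payment with two units. By (E2), we may replace $\sum_eY_e$ by its mean at an error of $O(k\ell^{-2})$. The low cells have base $z$ and are covered by (E3).

*Line 1* changes a cell's expected payment by $f(y_e)(x_e/\Lambda_1-2)$. By (5), the total is $kf(s_1/\Lambda_1-1)+O(k\ell^{-3})$.

For lines 2–4, we may assume $s_1\le2\ell$. If $e$ has no heavy member, passing from $z$ to $y_e$ preserves $j$ and changes $s_1$, $s_2$ and $u/k$ by $O(\ell^{-12})$. It therefore changes $\kappa$, $\omega$, $\lambda$ and $g$ by $O(\ell^{-12})$. By (4) and Lemma 2(ii),
$$\mathbb E\rho(y_e)=\frac{kg}{2c_0}+O(\ell^{-3}).\tag{7}$$
At most $2\ell^{17}$ cells have a heavy member.

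*Lines 2 and 3* thus collect $L$ and forgo $k\kappa(\ell^{-1/2}+\omega a_j)+O(k\ell^{-3})$.

*Line 4* forgoes $2c_0\rho=R$ in the low cells, up to the error in (E3). In any other cell, it changes the expected payment by
$$\mathbb E\rho(y_e)\Big(\lambda(y_e)\Big(\frac{x_e}{\Lambda_1}-2\Big)+2\big(1-\lambda(y_e)\big)\mathbf 1_{e\text{ is high}}\Big).$$
Cells with a heavy member are negligible here too. Their terms $x_e$ matter only if $\lambda(y_e)>0$ or $\lambda(z)>0$. In that case $s_2\le\sqrt\ell+2$, so these terms sum to $O(P_1ks_2/P_2)=O(k\ell^{-3})$. By (7), the changes therefore sum to $kg\eta+O(k\ell^{-3})$, where
$$\eta=\lambda\Big(1+\frac k{2c_0}\Big(\frac{s_1}{\Lambda_1}-1\Big)\Big)+(1-\lambda)\frac{c_2}{c_0}.$$
If $\lambda>0$, then $s_1>\Lambda_1-\sqrt\ell-1$. Lemma 2(i) now gives $\eta\ge r$, and $\eta\ge1-O(\ell^{-1/2})$ when $\lambda=1$. Also, $\eta=O(1)$ when $g>0$.

*Surcharges* would add $2\nu$ if every cell drew line 5. The other lines alter this amount by at most $2(\alpha+o(1))\cdot200D\le D/4$.

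Apart from the nonnegative amounts in (X1) and (X2), revenue is therefore within $D/4+O(k\ell^{-2})$ of
$$k+2\nu+(L-R)+k\Gamma,\tag{8}$$
where
$$\Gamma=f\Big(\frac{s_1}{\Lambda_1}-1\Big)+\kappa\Big\{\frac1{\sqrt\ell}\Big(\frac{\eta s_2}{\Lambda_2}-1\Big)+\omega\Big(\frac{\eta\,a_{j-1}\,j}K-a_j\Big)\Big\}.$$

**Lemma 7.** *If $z\in F$ and $u\le0.7k$, then $10\chi/\ell\le\Gamma\le\alpha+o(1)$.*

**Proof.** The first term of $\Gamma$ lies in $[0,\alpha]$, and the second is at most $g\eta=o(1)$. This gives the upper bound. If $\chi=0$, then $\Gamma=0$. Otherwise, $z\in G$ implies $j\ge1$ or $s\ge T+1$.

We show that the expression in braces is at least $\ell^{-3/4}(1+s_2)$ whenever $\kappa>0$. By (2), its second summand is at least $\omega a_j$ if $j\ge1$. If $j=0$, that summand vanishes because $\omega=0$.

Suppose $s\le T$. Then $j\ge1$ and $\omega=1$, so the expression is at least $\ell^{-1/4}-\ell^{-1/2}+rs_2/(\sqrt\ell\Lambda_2)$. This suffices.

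Suppose $s>T$. Since $\kappa>0$ implies $s_1<\Lambda_1+C+1$, we have $s_2>\Lambda_2+1$. There are two cases.

- If $s_2\le\sqrt\ell$, then $s_1>\Lambda_1-\sqrt\ell$ and $\lambda=1$. Hence $\eta-\Lambda_2/s_2\ge1/(\Lambda_2+1)-O(\ell^{-1/2})$.
- If $s_2>\sqrt\ell$, then $\eta-\Lambda_2/s_2\ge r/2$.

In both cases, the first summand is $\Omega\big(s_2/(\sqrt\ell\,\Lambda_2^2)\big)$. This suffices by (1).

Both terms of $\Gamma$ are thus nonnegative. If $s_1\le\Lambda_1+C$, the second is at least $\chi\ell^{-3/4}$. Otherwise, the first is at least $\alpha\chi C/(\Lambda_1+C)\ge10\chi/\ell$. ∎

By (E1), $0\le L-R\le\varepsilon k$. If $u<0.6k$, then $k\Gamma\ge10k/\ell\ge3D$ and $\nu=O(1)$. If $0.6k\le u\le0.7k$, then $\Gamma\ge0$ and $2\nu=2D$. In both cases, (8) shows that revenue is at least $k+D$. Including (X1) and (X2), it exceeds $k$ by at most $(\alpha+1/M+o(1))k\le\sigma k$. This proves Lemma 3(i).

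**Exclusion:** Top buyers accept every offer. We claim that the classes of the rejecting buyers sum to at most $k(T+2)$. This is immediate if $s\le T+2$. Otherwise, (6) and (E2) bound the classes of the rejecting buyers who are not heavy by $k\ell/2$. Heavy buyers then reject only on lines 2 and 3, so (E1) bounds their classes by $\varepsilon k$. The claim follows because $T\ge\Lambda_1=(1-o(1))\ell$.

The values of the core buyers who are low or reject therefore sum to at most $(1+1/\ell)k(T+2)+2k\le k(T+6)$. This proves Lemma 3(iii). ∎
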